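\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{es}[lemma]{Example}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\iso}{\mathcal{Q}_{\mathrm{iso}}}
\newcommand{\Eig}[1]{\mathcal{E}(#1)}
\newcommand{\scl}[2]{\langle #1,#2\rangle}
\newcommand{\db}{\overline{\delta}_1}

\title{Aligned eigenpoints of plane cubics by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beorchia, Gallet and Logar classified the ways in which the seven eigenpoints of a ternary cubic can be aligned, and found equations for each configuration. Their proof depends on computer algebra. We give a short proof that can be checked by hand. It rests on one observation: two lines carrying three eigenpoints each are either perpendicular or concurrent with a third such line.
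\end{abstract}

\maketitle

\section{Introduction}

Eigenvectors of a symmetric matrix with different eigenvalues are orthogonal. We show that this fact also governs the alignments among the eigenvectors of a symmetric $3\times3\times3$ tensor.

\subsection*{Aligned eigenpoints in the literature}
Eigenvectors of tensors were defined by Lim \cite{Lim} and Qi \cite{Qi}. For a ternary cubic form~$f$ they are the vectors $v\ne0$ such that $\nabla f(v)\in\C v$, and their classes in~$\p^2$ are the \emph{eigenpoints} of~$f$. A general cubic has seven eigenpoints \cite{CS}, no three of which are on a line \cite{BGV}. For tensors that need not be symmetric, Abo, Seigal and Sturmfels \cite{ASS} showed that the only restriction on the seven points is that no conic contains six of them.

Symmetry is much more restrictive. Beorchia, Gallet and Logar \cite{BGL} list nine conceivable patterns of alignments, prove that exactly five occur for cubic forms, and give equations for them. Their method is to study the ideals of minors of matrices with ten columns, which express that given points are eigenpoints. The decisive steps are computations in SageMath. We know of no other proof.

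\subsection*{The algebra of a cubic form}
We work instead with the commutative product obtained by polarizing~$\nabla f$. This is a standard construction, see \cite[Proposition~2.1]{Tk}; Krasnov and Tkachev \cite{KT} study the idempotents of such algebras through their multiplication operators. Aligned triples of eigenpoints correspond to two-dimensional subalgebras, which is a form of the remark in \cite{BGL} that their lines are contracted by the Geiser map. We borrow the terms \emph{invariant line} and \emph{radial point} from the theory of plane foliations, where statements like Lemma~\ref{lem:lines} and Lemma~\ref{lem:radial} are familiar, see for instance \cite{BM}. What we add is Lemma~\ref{lem:key}, which ties radial points to orthogonality, and the reduction of the conditions imposed by two aligned triples to a product of two $2\times2$ matrices.

\subsection*{Results}
We reprove the following results of \cite{BGL}, whose names for equations and configurations we keep:
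\begin{itemize}
\item the classification of the alignments in a finite reduced eigenscheme, with the equations of each configuration (Theorem~\ref{thm:main}, the main theorem);
\item the number of conditions imposed on a cubic by one or two aligned triples, in all cases (Proposition~\ref{prop:triple} and Theorem~\ref{thm:rank});
\item the irreducibility and the degree of the locus of cubics with an aligned triple (Theorem~\ref{thm:locus}).
\end{itemize}
No result of \cite{BGL} is used. The eigenschemes of positive dimension, treated in \cite[Section~6]{BGL}, are a separate matter and we do not discuss them.

\subsection*{Plan of the paper}
Section~\ref{sec:lines} introduces invariant lines and radial points. Sections~\ref{sec:triple} and~\ref{sec:V} deal with one and two aligned triples, Section~\ref{sec:locus} with the locus in~$\p^9$, and Section~\ref{sec:conf} with the classification. The proof that only five patterns are possible can be read right after Section~\ref{sec:lines}.

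\subsection*{Notation and preliminaries}
Let $\scl{\cdot}{\cdot}$ be the standard bilinear form on~$\C^3$, and $\iso$ the conic $\scl vv=0$. We use the same letter for a point of~$\p^2$ and a vector representing it, and for a line and the corresponding plane in~$\C^3$. We write $s_{ij}=\scl{P_i}{P_j}$. The \emph{pole} of a line~$\ell$ is the point~$\ell^\perp$. It lies on~$\ell$ exactly when $\ell$ is tangent to~$\iso$, and then it is the point of tangency. Two lines are \emph{perpendicular} if their poles are orthogonal. The line $P_i\vee P_j$ through $P_i$ and $P_j$ has pole $P_i\times P_j$, and
\begin{equation}\label{eq:lagrange}
\scl{P_i\times P_j}{P_k\times P_l}=s_{ik}s_{jl}-s_{il}s_{jk}.
\end{equation}

The \emph{eigenscheme} $\Eig f\subset\p^2$ is defined by $v\times\nabla f(v)=0$. The only fact about it that we quote is that it has length~$7$ whenever it is finite \cite{CS,ASS}; this is the number $c_2(T_{\p^2}(1))$. The cubic~$f$ is \emph{regular} if $\Eig f$ is finite and reduced, that is, if $f$ has exactly seven eigenpoints. Regularity is an open condition, and over the regular cubics the eigenpoints form a finite \'etale cover. Therefore:
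\begin{equation}\label{eq:open}
\text{the regular cubics with at most $k$ aligned triples form an open set.}
\end{equation}
Here an \emph{aligned triple} consists of three distinct collinear points.

The cubics having $P_1,\dots,P_n$ as eigenpoints form a vector space $\Lambda(P_1,\dots,P_n)$. We call its codimension in $\C[x,y,z]_3$ the \emph{rank} of the points; it is the rank of the matrix of conditions of \cite{BGL}. When we say that a cubic with given eigenpoints is unique, we mean up to a scalar.

\section{Invariant lines and radial points}\label{sec:lines}

Let $T$ be the symmetric trilinear form with $T(v,v,v)=f(v)$, and define a commutative product on~$\C^3$ by
\[
\scl{u\circ v}{w}=T(u,v,w).
\]
A commutative bilinear product arises in this way if and only if $\scl{u\circ v}{w}=\scl{u\circ w}{v}$ for all $u,v,w$. Since $v\circ v=\frac13\nabla f(v)$, a point $P$ is an eigenpoint if and only if $P\circ P=\lambda P$ for some~$\lambda$, which we call the \emph{eigenvalue} of the vector~$P$.

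\begin{definition}
A line $\ell$ is \emph{invariant} if $\ell\circ\ell\subseteq\ell$. An eigenpoint $P$ is \emph{radial} if multiplication by~$P$ acts as a scalar on $\C^3/\C P$.
\end{definition}

\begin{lemma}\label{lem:lines}
A line containing three eigenpoints is invariant, and two distinct invariant lines meet in an eigenpoint. If $f$ is regular, each invariant line contains exactly three eigenpoints.
\end{lemma}

\begin{proof}
A line $\ell$ with pole~$n$ is invariant if and only if the binary quadratic form $\scl{v\circ v}{n}$ vanishes on~$\ell$, and three zeros force this. If $P$ is the intersection of two invariant lines, then $P\circ P$ lies in both, hence in~$\C P$. On an invariant line we have $v\times(v\circ v)=c(v)\,n$ for a binary cubic~$c$, which defines the scheme $\Eig f\cap\ell$. For regular~$f$ this scheme is finite and reduced, so $c$ has three simple zeros.
\end{proof}

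For a regular cubic, then, aligned triples of eigenpoints and invariant lines are the same thing.

\begin{lemma}\label{lem:radial}
A point on three invariant lines is radial. If $P$ is radial, the line joining it to any other eigenpoint is invariant. In particular, if $f$ is regular, a radial point lies on exactly three invariant lines, and these cover~$\Eig f$.
\end{lemma}

\begin{proof}
Each invariant line $\ell$ through~$P$ gives a one-dimensional subspace $\ell/\C P$ of $\C^3/\C P$ that is preserved by multiplication by~$P$. An endomorphism of a plane preserving three such subspaces is a scalar. If $P$ is radial and $Q$ is another eigenpoint, then $P\circ P$, $P\circ Q$ and $Q\circ Q$ all lie in $P\vee Q$. The last statement follows from Lemma~\ref{lem:lines}.
\end{proof}

\begin{lemma}\label{lem:key}
If two distinct invariant lines meet in a point that is not radial, they are perpendicular.
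\end{lemma}

\begin{proof}
Let the lines be $\ell,\ell'$, with poles $n,n'$ and common point~$P$. Multiplication by~$P$ acts on $\C^3/\ell$ and $\C^3/\ell'$ by scalars $\mu$ and~$\mu'$. These are its eigenvalues on the two summands of $\C^3/\C P=\ell'/\C P\oplus\ell/\C P$, so $\mu\ne\mu'$. On the other hand
\[
\mu\scl{n'}{n}=\scl{P\circ n'}{n}=\scl{P\circ n}{n'}=\mu'\scl{n}{n'}.\qedhere
\]
\end{proof}

The next lemma will serve to check that certain cubics are regular.

\begin{lemma}\label{lem:trivial}
Let $W\subseteq\C^3$ be a subspace of dimension at least~$2$ on which $\scl\cdot\cdot$ is nondegenerate. If all nonzero vectors of~$W$ are eigenvectors, then $W\circ W=0$.
\end{lemma}

\begin{proof}
In coordinates on~$W$, the components $F_i$ of $v\circ v$ satisfy $v_iF_j=v_jF_i$. So $v\circ v=2\alpha(v)v$ for a linear form~$\alpha$, and $u\circ v=\alpha(u)v+\alpha(v)u$. Now $\scl{u\circ v}{w}=\scl{u\circ w}{v}$ gives $\alpha(v)w=\alpha(w)v$ for all $v,w\in W$, whence $\alpha=0$.
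\end{proof}

\section{Conditions imposed by an aligned triple}\label{sec:triple}

A symmetric trilinear form is given by its ten values on a basis $Q_1,Q_2,Q_3$. Hence the following data determine~$f$ and can be prescribed freely:
\begin{equation}\label{eq:data}
Q_1\circ Q_1,\qquad Q_2\circ Q_2,\qquad Q_3\circ Q_3,\qquad T(Q_1,Q_2,Q_3).
\end{equation}

Let $P_1,P_2,P_3$ be an aligned triple on a line~$\ell$, scaled so that $P_1+P_2+P_3=0$. Thus $s_{11}=-s_{12}-s_{13}$ and $s_{22}=-s_{12}-s_{23}$. In place of three prospective eigenvalues $\lambda_1,\lambda_2,\lambda_3$ we use the coordinates
\[
a=\lambda_2+\lambda_3,\qquad b=\lambda_1+\lambda_3,\qquad c=\lambda_1+\lambda_2,
\]
and we set
\[
K=\{(a,b,c)\in\C^3 : a\,s_{23}=b\,s_{13}=c\,s_{12}\}.
\]

\begin{lemma}\label{lem:triple}
Let $Q\notin\ell$, and suppose that $P_i\circ P_i=\lambda_iP_i$ for $i=1,2$. The following are equivalent:
\begin{enumerate}
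\item[(i)] $P_3\circ P_3=\lambda_3P_3$;
\item[(ii)] $-2\,P_1\circ P_2=bP_1+aP_2$;
\item[(iii)] $(a,b,c)\in K$ and $-2\,T(P_1,P_2,Q)=b\scl{P_1}{Q}+a\scl{P_2}{Q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substituting $P_3=-P_1-P_2$ turns (i) into (ii). Now pair (ii) with the basis $P_1,P_2,Q$. Pairing with $P_1$ gives $-2\lambda_1s_{12}=b\,s_{11}+a\,s_{12}$, which is $c\,s_{12}=b\,s_{13}$ because $-2\lambda_1=a-b-c$. In the same way $P_2$ gives $c\,s_{12}=a\,s_{23}$, and $Q$ gives the last equation of~(iii).
\end{proof}

We call the triple \emph{special} if one of its points is the pole of~$\ell$, that is, if $\ell$ is tangent to~$\iso$ at one of the three points. This happens exactly when two of $s_{12},s_{13},s_{23}$ vanish; the third is then nonzero, since $\ell$ has only one pole. For a special triple $\dim K=2$. Otherwise $\dim K=1$, and the elements of~$K$ are
\begin{equation}\label{eq:K}
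(a,b,c)=t\,(s_{12}s_{13},\ s_{12}s_{23},\ s_{13}s_{23}),\qquad t\in\C.
\end{equation}
In this case
\begin{equation}\label{eq:lambda}
-2\lambda_1=a-b-c=t\,\db(P_1,P_2,P_3),\qquad
\db(P_1,P_2,P_3):=s_{12}s_{13}+s_{11}s_{23},
\end{equation}
and the same holds, with the same~$t$, after permuting the three indices.

\begin{prop}\label{prop:triple}
For $Q\notin\ell$, the map $f\mapsto\bigl((a,b,c),\,Q\circ Q\bigr)$ is an isomorphism from $\Lambda(P_1,P_2,P_3)$ to $K\oplus\C^3$. So an aligned triple has rank~$5$ if it is special, and rank~$6$ otherwise.
\end{prop}

\begin{proof}
Use the data \eqref{eq:data} for the basis $P_1,P_2,Q$, and Lemma~\ref{lem:triple}(iii).
\end{proof}

\section{\texorpdfstring{$V$}{V}-configurations}\label{sec:V}

A \emph{$V$-configuration} consists of two aligned triples $P_1,P_2,P_3$ and $P_1,P_4,P_5$ on distinct lines $\ell$ and~$\ell'$. Set
\[
\delta_1=s_{11}s_{24}-s_{12}s_{14},\qquad
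\delta_2=s_{12}s_{13}s_{45}-s_{14}s_{15}s_{23}.
\]
By \eqref{eq:lagrange}, $\delta_1=0$ means that $\ell$ and $\ell'$ are perpendicular.

\begin{theorem}\label{thm:rank}
A $V$-configuration has rank $8$, $9$ or~$10$. Moreover:
\begin{enumerate}
\item[(i)] The rank is at most~$9$ if and only if $\delta_1\delta_2=0$.
\item[(ii)] The rank is~$8$ if and only if either
\[
\delta_1=\db(P_1,P_2,P_3)=\db(P_1,P_4,P_5)=0,
\]
or both triples are special. In both cases $\delta_2=0$; in the second, $P_1\notin\iso$ and $\delta_1\ne0$.
\item[(iii)] Let $0\ne f\in\Lambda(P_1,\dots,P_5)$. If $P_1$ is radial, then $\delta_2=0$. The converse holds if the rank is~$9$.
\end{enumerate}
\end{theorem}

\begin{proof}
Scale the vectors so that $P_1+P_2+P_3=P_1+P_4+P_5=0$. Define $a',b',c',K'$ like $a,b,c,K$, with the indices $4,5$ in place of $2,3$. By \eqref{eq:data}, a cubic with eigenpoints $P_1,P_2,P_4$ is given by four free parameters $\lambda_1,\lambda_2,\lambda_4$ and $T(P_1,P_2,P_4)$. Apply Lemma~\ref{lem:triple} to the first triple with $Q=P_4$, and to the second with $Q=P_2$. It identifies $\Lambda=\Lambda(P_1,\dots,P_5)$ with the subspace of $K\oplus K'$ on which the two values of~$\lambda_1$ agree, and so do the two values of $T(P_1,P_2,P_4)$:
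\begin{equation}\label{eq:glue}
a-b-c=a'-b'-c',\qquad a\,s_{24}+b\,s_{14}=a's_{24}+b's_{12}.
\end{equation}
By Lemma~\ref{lem:triple}(ii), the point $P_1$ is radial if and only if $a=a'$.

\emph{Suppose that neither triple is special.} Parametrize $K$ and $K'$ by $t$ and~$t'$ as in \eqref{eq:K}. Then \eqref{eq:glue} becomes
\[
AB\begin{pmatrix}t\\-t'\end{pmatrix}=0,\qquad
A=\begin{pmatrix}1&s_{11}\\ s_{24}&s_{12}s_{14}\end{pmatrix},\qquad
B=\begin{pmatrix}s_{12}s_{13}&s_{14}s_{15}\\ s_{23}&s_{45}\end{pmatrix}.
\]
So the rank of the configuration is $8+\operatorname{rk}(AB)$. Since $\det A=-\delta_1$ and $\det B=\delta_2$, we get~(i).

Neither $A$ nor $B$ is zero, so $AB=0$ forces $\delta_1=\delta_2=0$. If $\delta_1=0$, the second row of~$AB$ is a multiple of the first, which is $\bigl(\db(P_1,P_2,P_3),\,\db(P_1,P_4,P_5)\bigr)$. This gives~(ii).

For (iii), let $w=B\binom{t}{-t'}$. This vector lies in $\ker A$, and its first entry is $a-a'$. The second column of~$A$ is nonzero, for otherwise $P_1$ would be the pole of $\ell$ or of~$\ell'$. Hence $P_1$ is radial if and only if $w=0$, and this implies $\delta_2=0$. Conversely, if $\delta_2=0$ and the rank is~$9$, then $\ker B=\ker AB$, so $w=0$.

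\emph{Suppose that a triple is special.} By symmetry we may assume that the pole of~$\ell$ is $P_2$ or~$P_1$. In the first case $K=\{b=0\}$ and $s_{24}\ne0$; in the second $K=\{a=0\}$ and $s_{14}\ne0$. Either way \eqref{eq:glue} has exactly one solution $(a,b,c)\in K$ for each $(a',b',c')$. So $\Lambda\cong K'$, and the rank is $8$ or~$9$ according as the second triple is special or not. It remains to compare this with the statement.

If the pole is $P_2$, then $s_{12}=s_{23}=0$ and $s_{11}=-s_{13}\ne0$. Hence $\delta_2=0$ and $\delta_1=s_{11}s_{24}\ne0$, and $P_1$ is radial by Lemma~\ref{lem:key}. Thus (i)--(iii) hold.

If the pole is $P_1$, then $s_{11}=s_{12}=s_{13}=0$ and $s_{14}s_{15}s_{23}\ne0$. Hence the second triple is not special, $\delta_1=0$, $\delta_2\ne0$ and $\db(P_1,P_4,P_5)\ne0$. For $f\ne0$ we have $a'=t's_{14}s_{15}\ne0=a$, so $P_1$ is not radial. Again (i)--(iii) hold.
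\end{proof}

\section{The locus of cubics with an aligned triple}\label{sec:locus}

Let $\sL\subset\p^9$ be the closure of the set of regular cubics with an aligned triple of eigenpoints.

\begin{es}\label{es:C1}
The gradient of $x^2y-y^3+xz^2$ is $(2xy+z^2,\,x^2-3y^2,\,2xz)$. Treating $z=0$ and $z\ne0$ separately, one finds the eigenpoints
\[
(0:1:0),\quad \bigl(1:\pm\tfrac1{\sqrt5}:0\bigr),\quad (1:-1:\pm2),\quad
\bigl(1:\tfrac13:\pm\tfrac2{\sqrt3}\bigr).
\]
The first three lie on $z=0$. A line through two of the last four meets $z=0$ in a point $(1:y:0)$ with $y\in\mathbb{Q}(\sqrt3)$, which is not an eigenpoint. By Lemma~\ref{lem:lines} there is no second aligned triple.
\end{es}

\begin{theorem}\label{thm:locus}
The variety $\sL$ is an irreducible hypersurface of degree~$15$. Its general member has exactly one aligned triple.
\end{theorem}

\begin{proof}
The line $n^\perp$ is invariant if and only if the derivative $\partial_nf$ is divisible by the linear form $\scl n\cdot$. On the plane of poles~$n$, multiplication by $\scl n\cdot$ from linear to quadratic forms defines a bundle~$E$ of rank~$3$:
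\[
0\longrightarrow\sO^{3}\longrightarrow\sO(1)^{6}\longrightarrow E\longrightarrow0.
\]
Since $\partial_n$ maps cubic forms onto quadratic forms, $f\mapsto\partial_nf$ gives a surjection $\sO^{10}\to E$. Its projectivized kernel
\[
I=\{(n,f)\in\p^2\times\p^9 : n^\perp\text{ is invariant for }f\}
\]
is a $\p^6$-bundle over~$\p^2$, so it is irreducible of dimension~$8$. By Example~\ref{es:C1} and \eqref{eq:open}, for general $(n,f)\in I$ the cubic $f$ is regular and has only one invariant line. Hence $I$ projects birationally onto~$\sL$. Finally, $I$ is the zero scheme of a section of $E\boxtimes\sO(1)$. If $H$ is the hyperplane class of~$\p^9$, then
\[
\deg\sL=H^8\cdot c_3\bigl(E\boxtimes\sO(1)\bigr)=c_2(E)=\tbinom62=15.\qedhere
\]
\end{proof}

\section{The configurations of the seven eigenpoints}\label{sec:conf}

Seven distinct points have \emph{type $(C_i)$} if, suitably numbered, their aligned triples are exactly those of row $(C_i)$ of Table~\ref{table}; in \cite{BGL} this is called a strict $(C_i)$ configuration. The type of a regular cubic is the type of its eigenpoints.

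\begin{table}[ht]
\caption{The nine patterns listed in \cite[Section~7]{BGL}.}\label{table}
\centering
\begin{tabular}{|cl|}\hline
type & aligned triples\\ \hline
$(C_1)$ & 123\\
$(C_2)$ & 123, 145\\
$(C_3)$ & 123, 145, 167\\
$(C_4)$ & 123, 145, 246\\
$(C_5)$ & 123, 145, 167, 246\\
$(C_6)$ & 123, 145, 246, 356\\
$(C_7)$ & 123, 145, 167, 246, 257\\
$(C_8)$ & 123, 145, 167, 246, 257, 347\\
$(C_9)$ & 123, 145, 167, 246, 257, 347, 356\\ \hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] A regular cubic with an aligned triple of eigenpoints has type $(C_1)$, $(C_2)$, $(C_3)$, $(C_5)$ or~$(C_8)$.
\item[(b)] In type $(C_2)$ we have $\delta_1=0$. In type $(C_3)$ each of the three $V$-configurations satisfies $\delta_2=0$. In type $(C_5)$ we have $P_1=P_2\times P_4$ and
\begin{gather}
s_{26}(s_{13}s_{45}-s_{15}s_{34})+s_{46}(s_{13}s_{25}-s_{15}s_{23})=0,\label{eq:C5a}\\
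P_7=s_{15}(s_{26}s_{46}+s_{24}s_{66})P_1+s_{11}(s_{26}s_{45}+s_{24}s_{56})P_6,\label{eq:C5b}
\end{gather}
where equalities of points are meant in~$\p^2$. In type $(C_8)$ opposite sides of the quadrangle $P_1,P_2,P_4,P_7$ are perpendicular, that is,
\begin{equation}\label{eq:C8}
s_{12}s_{47}=s_{14}s_{27}=s_{17}s_{24}.
\end{equation}
\item[(c)] Conversely, any seven points of type $(C_5)$ or $(C_8)$ satisfying these equations form the eigenscheme of a unique cubic. A general aligned triple lies in an eigenscheme of type~$(C_1)$. A general $V$-configuration with $\delta_1=0$ determines a unique cubic, which has type~$(C_2)$. A general $V$-configuration obtained by solving $\delta_2=0$ for~$P_3$ determines a unique cubic, which has type~$(C_3)$.
\item[(d)] All five types occur. Their loci in~$\p^9$ have dimensions $8,7,7,6,6$, respectively.
\end{enumerate}
\end{theorem}

We prove (a) first, then go through the five types, and conclude with the statements on general configurations and dimensions.

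\begin{proof}[Proof of \textup{(a)}]
We argue according to the number of radial points.

\emph{No radial point.} By Lemmas~\ref{lem:radial} and~\ref{lem:key}, the invariant lines are pairwise perpendicular and no three are concurrent. Suppose there are three of them. Their poles form an orthogonal basis $e_1,e_2,e_3$, and the invariance of~$e_k^\perp$ says that $T(e_i,e_j,e_k)=0$ for $i,j\ne k$. So $T(e_i,e_j,e_k)=0$ unless $i=j=k$. Then $e_1$ is an eigenpoint with $e_1\circ e_2=e_1\circ e_3=0$, so it is radial, a contradiction. The type is $(C_1)$ or~$(C_2)$.

\emph{One radial point $P_1$.} It lies on three invariant lines $123$, $145$, $167$. Any other invariant line is perpendicular to all three by Lemma~\ref{lem:key}. Their poles span~$P_1^\perp$, so that line has pole~$P_1$. There is thus at most one further invariant line, and the type is $(C_3)$ or~$(C_5)$.

\emph{At least two radial points $P_1,P_2$.} They span an invariant line~$123$. The two other invariant lines through~$P_1$ meet the two other ones through~$P_2$ in the four remaining eigenpoints, so we may call these lines $145$, $167$ and $246$, $257$. If none of the four points were radial, Lemma~\ref{lem:key} would make the planes $P_1^\perp$ and $P_2^\perp$ orthogonal to each other, which is impossible in~$\C^3$. So, after renumbering, $P_4$ is radial. Then $P_4\vee P_7$ is invariant and meets $123$ in an eigenpoint, which can only be~$P_3$. We now have the six lines of~$(C_8)$. The only pairs of points not yet joined are among $P_3,P_5,P_6$. These are the diagonal points of the quadrangle $P_1,P_2,P_4,P_7$, and over~$\C$ they are never collinear. The type is~$(C_8)$.
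\end{proof}

\subsection*{Configurations \texorpdfstring{$(C_1)$, $(C_2)$ and $(C_3)$}{C1, C2 and C3}}
By Proposition~\ref{prop:triple}, every aligned triple consists of eigenpoints of some nonzero cubic. In type $(C_2)$ the point $P_1$ is not radial, so $\delta_1=0$ by Lemma~\ref{lem:key}. In type $(C_3)$ it is radial, so $\delta_2=0$ for each $V$-configuration by Theorem~\ref{thm:rank}(iii). The equation $\delta_2=0$ says that $P_3$ is orthogonal to $s_{12}s_{45}P_1-s_{14}s_{15}P_2$. Solving it on the line $P_1\vee P_2$ gives
\begin{equation}\label{eq:P3}
P_3=(s_{14}s_{15}s_{22}-s_{12}^2s_{45})P_1+s_{12}(s_{11}s_{45}-s_{14}s_{15})P_2,
\end{equation}
whenever the right-hand side is nonzero.

\subsection*{Configuration \texorpdfstring{$(C_5)$}{C5}}
We saw in the proof of (a) that in this type $P_1$ is the pole of the line $d=P_2\vee P_4$. So the following gives (b) and~(c).

\begin{prop}\label{prop:C5}
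Let $P_1,\dots,P_7$ be distinct points such that the triples $123$, $145$, $167$, $246$ lie on four distinct lines and $P_1=P_2\times P_4$. They are eigenpoints of a nonzero cubic if and only if \eqref{eq:C5a} and \eqref{eq:C5b} hold. The cubic is then unique and regular.
\end{prop}

\begin{proof}
Since $d$ does not contain its pole, $\C^3$ is the orthogonal direct sum of $\C P_1$ and~$d$, and the triple $246$ is not special. Scale the vectors so that
\[
s_{11}=1,\qquad P_2+P_4+P_6=0,\qquad P_{i+1}=P_i+h_iP_1\quad(i=2,4,6),
\]
where $h_i\ne0$. For $\{i,j,k\}=\{2,4,6\}$ put $D_i=\db(P_i,P_j,P_k)$. By Proposition~\ref{prop:triple} and \eqref{eq:lambda}, the space $\Lambda(P_1,P_2,P_4,P_6)$ has coordinates $(t,\lambda_1)$, and $-2\lambda_i=tD_i$ for $i=2,4,6$. The $D_i$ are not all zero, because the vector \eqref{eq:K} is nonzero for $t\ne0$.

For a cubic in this space and $u,v\in d$, we have $\scl{P_1\circ u}{v}=\scl{u\circ v}{P_1}=0$ and $\scl{P_1\circ u}{P_1}=\lambda_1\scl{P_1}{u}=0$. So $P_1\circ d=0$, and
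\[
(v+hP_1)\circ(v+hP_1)=v\circ v+h^2\lambda_1P_1.
\]
Thus, for $0\ne v\in d$ and $h\ne0$, the vector $v+hP_1$ is an eigenvector exactly when $v$ is one with eigenvalue~$h\lambda_1$. The conditions imposed by $P_3,P_5,P_7$ are therefore $tD_i=-2\lambda_1h_i$ for $i=2,4,6$. They have a nonzero solution if and only if
\[
(D_2:D_4:D_6)=(h_2:h_4:h_6).
\]
With our scaling, the left-hand side of \eqref{eq:C5a} is $h_2D_4-h_4D_2$, and the right-hand side of \eqref{eq:C5b} is $h_4D_6P_1+D_4P_6$. So these two equations express precisely this proportionality.

The solution is then unique up to a scalar, and $\lambda_1,\lambda_2\ne0$. By Lemma~\ref{lem:trivial}, the line $d$ contains only finitely many eigenpoints. Each of them gives at most one eigenpoint $v+hP_1$ with $h\ne0$. So $\Eig f$ is finite, and $f$ is regular.
\end{proof}

\begin{rmk}\label{rmk:C5}
Equation \eqref{eq:C5a} determines $P_6$ from $P_1,\dots,P_5$:
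\[
P_6=P_1\times\bigl((s_{13}s_{45}-s_{15}s_{34})P_2+(s_{13}s_{25}-s_{15}s_{23})P_4\bigr).
\]
Indeed, the two coefficients are $h_2s_{44}-h_4s_{24}$ and $h_2s_{24}-h_4s_{22}$, and they do not both vanish because $s_{22}s_{44}\ne s_{24}^2$.

One may also start from any $V$-configuration with $P_1=P_2\times P_4$, scaled so that $s_{11}=1$ and $P_{i+1}=P_i+h_iP_1$ for $i=2,4$. The cubic with $(\lambda_1,\lambda_2,\lambda_4)=(1,h_2,h_4)$ and $T(P_1,P_2,P_4)=0$ satisfies $P_1\circ d=0$. So the five points are eigenpoints, $P_1$ is radial and $d$ is invariant. If this cubic is regular, it has the four alignments of~$(C_5)$.
\end{rmk}

\subsection*{Configuration \texorpdfstring{$(C_8)$}{C8}}
In this type the diagonal points $P_3,P_5,P_6$ lie on only two invariant lines, so they are not radial. Lemma~\ref{lem:key} and \eqref{eq:lagrange} give \eqref{eq:C8}. Here is the converse.

\begin{prop}\label{prop:C8}
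Let $P_1,P_2,P_4,P_7$ be four points, no three collinear, satisfying \eqref{eq:C8}. After permuting them we have $s_{12}s_{14}\ne0$, and then
\begin{equation}\label{eq:P7}
P_7=s_{14}s_{24}\,P_1\times P_2-s_{12}s_{24}\,P_1\times P_4+s_{12}s_{14}\,P_2\times P_4.
\end{equation}
The four points and their three diagonal points form the eigenscheme of a unique cubic.
\end{prop}

\begin{proof}
No vertex is orthogonal to all the other three, since these span~$\C^3$. So we may assume $s_{12}\ne0$. If $s_{14}=s_{24}=0$, then $s_{47}\ne0$, against \eqref{eq:C8}. After possibly exchanging $P_1$ and~$P_2$ we thus have $s_{12}s_{14}\ne0$. Now \eqref{eq:C8} is equivalent to
\[
(s_{17}:s_{27}:s_{47})=(s_{12}s_{14}:s_{12}s_{24}:s_{14}s_{24}),
\]
and so is \eqref{eq:P7}, as one sees by pairing it with $P_1,P_2,P_4$.

Scale the vectors so that $P_1+P_2+P_4+P_7=0$, and let $i,j,k$ denote distinct elements of $\{1,2,4,7\}$. If a cubic has the seven points as eigenpoints, each $P_i$ is radial by Lemma~\ref{lem:radial}, with scalar $\mu_i$, say. Reducing $P_i\circ P_j$ modulo $P_i$ and modulo~$P_j$, we find
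\begin{equation}\label{eq:mu}
P_i\circ P_j=\mu_iP_j+\mu_jP_i.
\end{equation}
For any four numbers~$\mu_i$, exactly one commutative product satisfies \eqref{eq:mu}. It is unique because $P_i\circ P_i=-\sum_{j\ne i}P_i\circ P_j$, and it is given by
\[
u\circ v=\alpha(u)v+\alpha(v)u-S\,u*v,\qquad S=\mu_1+\mu_2+\mu_4+\mu_7,
\]
where $*$ is the coordinatewise product in the basis $P_2,P_4,P_7$, and $\alpha$ is the linear form with values $\mu_2,\mu_4,\mu_7$ on this basis.

This product comes from a cubic if and only if each of the bilinear forms $\scl{P_i\circ\cdot}{\cdot}$ is symmetric. Testing this on the basis formed by the other three vertices, we obtain the equations
\[
\mu_js_{ik}=\mu_ks_{ij}.
\]
As $s_{12}s_{14}\ne0$, they determine $\mu_2,\mu_4,\mu_7$ from~$\mu_1$, which proves uniqueness. They are solved by $\mu_1=s_{12}s_{14}$ and $\mu_j=s_{1j}s_{24}$ for $j\ne1$. Indeed, by \eqref{eq:C8}, the three products $\mu_is_{jk}$, $\mu_js_{ik}$, $\mu_ks_{ij}$ all equal $s_{1j}s_{1k}s_{24}$ if $i=1$, and all equal $s_{24}s_{12}s_{47}$ if $\{i,j,k\}=\{2,4,7\}$.

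The resulting product is nonzero, so $S\ne0$ by Lemma~\ref{lem:trivial}. Its eigenpoints are therefore those of~$*$, namely the seven points with coordinates in $\{0,1\}$. These are the vertices and the diagonal points.
\end{proof}

\subsection*{Existence and dimensions}
Example~\ref{es:C1} has type~$(C_1)$. The next two examples cover the other types.

\begin{es}\label{es:C2}
For $f=x^3+3x(y^2-z^2)$ we have $\frac13\nabla f=(x^2+y^2-z^2,\,2xy,\,-2xz)$. The eigenpoints are
\[
P_1=(1,0,0),\quad P_{2,3}=(1,\pm1,0),\quad P_{4,5}=(1,0,\pm\sqrt3),\quad P_{6,7}=(0,1,\pm1).
\]
In the chart $x=1$ these are the center and the vertices of a rhombus, and two points at infinity lying on none of its sides or diagonals. So the type is~$(C_2)$. Here $\db(P_1,P_2,P_3)=1$.
\end{es}

\begin{es}\label{es:family}
For real numbers $h\ne\pm k$, let
\[
f=(1+2hk)x^3+3hk\,x(y^2+z^2)+(h+k)(y^3-3yz^2),
\]
and put $u_j=(\cos\frac{2\pi j}3,\sin\frac{2\pi j}3)$ for $j=0,1,2$. Since $y\partial_zf-z\partial_yf=3(h+k)z(z^2-3y^2)$, every eigenpoint other than $P_1=(1,0,0)$ has the form $v=(x,u_j)$. For such a vector
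\[
v\circ v=\bigl((1+2hk)x^2+hk,\ (2hkx+h+k)\,u_j\bigr),
\]
so it is an eigenvector if and only if $(x-h)(x-k)=0$. Thus $f$ is regular, with eigenpoints $P_1$, $P_{2j+2}=(h,u_j)$ and $P_{2j+3}=(k,u_j)$ on three lines through~$P_1$. As $u_0+u_1+u_2=0$, three points $(x_j,u_j)$, one on each line, are collinear exactly when $x_0+x_1+x_2=0$. Hence $(h,k)=(1,2)$, $(0,1)$, $(-1,2)$ give the types $(C_3)$, $(C_5)$, $(C_8)$. In all three cases $\db(P_1,P_2,P_3)=1+2hk\ne0$. In the first, \eqref{eq:P3} reads $P_3=P_1+P_2$.
\end{es}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
It remains to prove the statements of (c) on general configurations, and to find the dimensions.

By Proposition~\ref{prop:triple}, the pairs formed by a non-special aligned triple and a cubic having it among its eigenpoints make up a $\p^3$-bundle over an irreducible variety. By Example~\ref{es:C1} and \eqref{eq:open}, the cubic of a general pair has type~$(C_1)$. By Theorem~\ref{thm:locus}, this type has dimension~$8$ and the others have dimension at most~$7$.

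Let $\sW_2$, $\sW_3$, $\sW_5$ be the sets of $V$-configurations satisfying $\delta_1=0$, \eqref{eq:P3}, and $P_1=P_2\times P_4$, respectively. They are irreducible of dimensions $7,7,6$: for $\sW_2$ one chooses two perpendicular lines and two points on each; for $\sW_3$ one chooses $P_1,P_2,P_4$ and then $P_5$; for $\sW_5$ one chooses $P_2,P_4$ and then $P_3,P_5$. By Theorem~\ref{thm:rank} all their members have rank at most~$9$. The example of type $(C_i)$ gives a member of~$\sW_i$ of rank~$9$, because real triples are not special and $\db(P_1,P_2,P_3)\ne0$.

On the open subset of~$\sW_i$ where the rank is~$9$, the cubic is unique and depends algebraically on the points. When it is regular, it has at least $2$, $3$, $4$ aligned triples for $i=2,3,5$, respectively; for $i=3$ use Theorem~\ref{thm:rank}(iii), and for $i=5$ use Remark~\ref{rmk:C5}. By the examples and \eqref{eq:open}, in general it is regular and has exactly this number, so by (a) it has type~$(C_i)$. This proves~(c).

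A regular eigenscheme contains finitely many $V$-configurations, so the locus of type $(C_i)$ has dimension at least $\dim\sW_i$. This settles $(C_2)$ and~$(C_3)$. It also settles $(C_5)$, where $P_1,\dots,P_5$ determine $P_6$, $P_7$ and the cubic. Finally, a cubic of type $(C_8)$ is determined by three suitable vertices, by Proposition~\ref{prop:C8}. For general $P_1,P_2,P_4$, formula \eqref{eq:P7} gives a quadrangle satisfying \eqref{eq:C8} with no three vertices collinear, since it does so for one triple by Example~\ref{es:family}. So this locus has dimension~$6$.
\end{proof}

\subsection*{Final remark}
If $s_{24}=0$ in the proof of Proposition~\ref{prop:C8}, then $P_2,P_4,P_7$ is an orthogonal basis and $\alpha=0$, so the product is a multiple of~$*$. These are the regular orthogonally decomposable cubics of \cite{Rob}. They are also the cubics that appeared in the first case of the proof of~(a): three pairwise perpendicular invariant lines force three more, and this is why $(C_4)$ and $(C_6)$ do not occur.

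\end{document}
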